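\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\di{\,\mathrm{d}}
\newcommand\dir{\,\mathrm{d}\rho}
\newcommand\nep{\mathrm{e}}
\newcommand\CZ{Calder\'on--Zygmund }

\begin{document}

\title[Hardy spaces, Riesz transforms and a commutator]{Hardy spaces and Riesz transforms on $\RR^2\rtimes\RR^+$:\\ a short proof by means of a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta=-X_0^2-X_1^2-X_2^2$ be the distinguished Laplacian of the group $\RR^2\rtimes\RR^+$. Sj\"ogren and Vallarino proved that the Riesz transforms $\mathcal R_i=X_i\Delta^{-1/2}$ do not characterize the atomic Hardy space $H^1$ of this group, and that $\mathcal R_1$ and $\mathcal R_2$ are bounded on $H^1$. We give short proofs of both theorems. For the first, we show that $\Delta^{1/2}g$ is a counterexample when $g$ is a nonnegative bump function. For the second, we use the relation $[X_0,X_i]=X_i$ to cut a horizontal derivative into pieces which have integral zero.
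\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work on the group $G=\RR^2\rtimes\RR^+$, with multiplication
$$
(x_1,x_2,a)\cdot(y_1,y_2,b)=(x_1+ay_1,\,x_2+ay_2,\,ab)
$$
and identity $e=(0,0,1)$. The letters $x$ and $y$ always stand for the points $(x_1,x_2,a)$ and $(y_1,y_2,b)$, while $|x|$ and $|x-y|$ are the Euclidean lengths of $(x_1,x_2)$ and $(x_1-y_1,x_2-y_2)$. Lebesgue spaces are taken with respect to the right Haar measure $\mathrm d\rho(x)=a^{-1}\di x_1\di x_2\di a$. Left translation by $y$ multiplies this measure by $b^2$.

The left-invariant vector fields
$$
X_0=a\,\partial_a,\qquad X_1=a\,\partial_{x_1},\qquad X_2=a\,\partial_{x_2}
$$
are skew-symmetric with respect to $\rho$, and we write $\nabla=(X_0,X_1,X_2)$. They form an orthonormal frame for the hyperbolic metric, whose distance $d$ satisfies
\begin{equation}\label{metric}
\cosh d(x,y)=\frac{a^2+b^2+|x-y|^2}{2ab}\,.
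\end{equation}
The closed ball of center $y$ and radius $s$ is denoted by $B(y,s)$. Its measure is comparable to $b^2s^3$ for $s\le1$, but grows exponentially for large $s$. Hebisch and Steger \cite{HS} showed that the following sets can take over the role of balls in the theory of singular integrals.

\begin{definition}
A \CZ set with center $x$ and parameter $t>0$ is a product $P=Q\times[a\nep^{-t},a\nep^t]$, where $Q$ is a closed square centered at $(x_1,x_2)$, with sides parallel to the axes and of length $L$, and
$$
\nep^2at\le L<\nep^8at\quad\text{if } t<1,\qquad\qquad a\nep^{2t}\le L<a\nep^{8t}\quad\text{if } t\ge1.
$$
\end{definition}

Left translates of such sets are again \CZ sets. For $p=2$ or $p=\infty$, we call $A$ a $(1,p)$-atom if it is supported in a \CZ set $P$, has integral $0$ and satisfies $\|A\|_p\le\rho(P)^{-1+1/p}$.

\begin{definition}
The Banach space $H^1\subset L^1$ consists of the sums $f=\sum_n\lambda_nA_n$, where the $A_n$ are $(1,\infty)$-atoms and $\sum_n|\lambda_n|<\infty$. The norm of $f$ is the infimum of $\sum_n|\lambda_n|$ over all such representations.
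\end{definition}

Using $(1,2)$-atoms instead gives the same space, with an equivalent norm \cite[Theorem 2.3]{V}.

Let $\Delta=-X_0^2-X_1^2-X_2^2$, a positive selfadjoint operator on $L^2$. The Riesz transforms $\mathcal R_i=X_i\Delta^{-1/2}$ satisfy $\sum_{i=0}^2\|\mathcal R_if\|_2^2=\|f\|_2^2$. They are of weak type $(1,1)$ by \cite{HS}, and thus defined on $L^1$. Set
$$
H^1_{\rm Riesz}=\{f\in L^1:\ \mathcal R_if\in L^1\ \text{ for } i=0,1,2\}.
$$
This space contains $H^1$, as shown in \cite{SV1}. Our purpose is to give simple proofs of the two main results of Sj\"ogren and Vallarino \cite{SV3}.

\begin{theorem}\label{t:strict}
The space $H^1$ is a proper subspace of $H^1_{\rm Riesz}$.
\end{theorem}

In \cite{SV3} this is obtained by comparing the two norms along a family of functions, with estimates of the Riesz transforms in several regions. We use instead one function $f=\Delta^{1/2}g$, with $g\in C_c^\infty(G)$. Its Riesz transforms are the test functions $X_ig$, so they need no estimates.

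\begin{theorem}\label{t:bdd}
The operators $\mathcal R_1$ and $\mathcal R_2$ map $H^1$ boundedly into itself.
\end{theorem}

The proof in \cite{SV3} distinguishes three sizes of atoms $A$ and three regions of $G$. In these regions, $\mathcal R_1A$ is estimated pointwise, and the cancellation needed for an atomic decomposition is created by transporting mass along chains of \CZ sets. Our proof rests on the identity
\begin{equation}\label{comm}
X_i=X_0X_i-X_iX_0,\qquad i=1,2.
\end{equation}
It exhibits $X_iF$ as the divergence of a vector field of length at most $|\nabla F|$. Multiplying this field by a partition of unity, we split $X_iF$ into pieces which already have integral zero, so no mass has to be moved. After that, the usual argument for $H^1$-$L^1$ boundedness works with values in $H^1$.

No result of \cite{SV3} is used, and the $H^1$-$L^1$ boundedness from \cite{SV1} is proved again along the way. Apart from textbook material, we quote only the weak type estimate, the equivalence of the two kinds of atoms and the formula for the heat kernel.

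\bigskip

Let us indicate the origin of the other ingredients and some related work. The dyadic splitting of a kernel, with a smoothness estimate for each piece, follows the scheme of \cite{HS}, where the geometric properties of \CZ sets that we need also appear. A logarithm of the horizontal variable was used to bound $H^1$ norms from below in \cite{SV2}. Producing atoms by localizing a divergence is a familiar device in Euclidean analysis; the point here is to combine it with \eqref{comm}.

Estimates from $H^1$ to $L^1$ are known for solvable extensions of stratified groups \cite{MaVa} and for Damek--Ricci spaces \cite{BL}. On homogeneous trees with the flow measure, the analogue of Theorem \ref{t:strict} is due to Santagati \cite{S}. In that setting, Liu \cite{L} recently proved the $H^1$ boundedness of a horizontal Riesz transform whose values sum to zero over each set of siblings. Our Lemma \ref{l:comm} can be seen as a continuous substitute for this cancellation. Liu also showed that the vertical transform on the tree is unbounded on $H^1$. The corresponding question for $\mathcal R_0$, raised in \cite{SV3}, is not treated here.

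\bigskip

Section \ref{s:kernel} collects what we need about the kernel of $\Delta^{-1/2}$. Theorems \ref{t:strict} and \ref{t:bdd} are then proved in Sections \ref{s:strict} and \ref{s:bdd}, respectively.

We write $f\lesssim g$ when $f\le Cg$ with an absolute constant $C$, and $f\sim g$ when also $g\lesssim f$.

\section{The kernel of $\Delta^{-1/2}$}\label{s:kernel}

For $x,y\in G$ we set
$$
r=d(x,y),\qquad u=\log(a/b),\qquad D^2=a^2+b^2+|x-y|^2=2ab\cosh r.
$$
The integral kernel of $\nep^{-\tau\Delta}$ with respect to $\rho$ is $(4\pi\tau)^{-3/2}\,r\,(ab\sinh r)^{-1}\nep^{-r^2/4\tau}$. Integration against $(\pi\tau)^{-1/2}\di\tau$ gives the kernel of $\Delta^{-1/2}$, which is the symmetric function
\begin{equation}\label{U}
U(x,y)=\frac1{2\pi^2\,ab\,r\sinh r}=\frac{\coth r}{\pi^2\,r\,D^2}\,;
\end{equation}
see \cite{SV1, SV2} for these formulas.

Fix $y$, and let $\theta$ be the polar angle of $(x_1-y_1,x_2-y_2)$. By \eqref{metric},
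\begin{equation}\label{horiz}
|x-y|^2=2ab\,(\cosh r-\cosh u).
\end{equation}
Hence $|u|\le r$ and $\mathrm d\rho(x)=ab\sinh r\di\theta\di u\di r$. For $\Phi\ge0$ we obtain
\begin{equation}\label{int}
\int_G\Phi(r,u)\,U(x,y)\dir(x)=\frac1\pi\int_0^\infty\int_{-r}^r\Phi(r,u)\di u\,\frac{\mathrm dr}r\,.
\end{equation}

In particular, $\mathcal Uh(x)=\int U(x,y)h(y)\dir(y)$ is locally bounded if $h$ is bounded and has compact support. For such $h$ and for $g\in C_c^\infty(G)$, one has in the sense of distributions
\begin{equation}\label{pot}
X_j\,\mathcal Uh=\mathcal R_jh\qquad\text{and}\qquad\mathcal U(\Delta g)=\Delta^{1/2}g.
\end{equation}
Indeed, $w_T=\int_0^T(\pi\tau)^{-1/2}\nep^{-\tau\Delta}h\di\tau$ tends to $\mathcal Uh$ locally in $L^1$ as $T\to\infty$. By the spectral theorem, $X_jw_T=\mathcal R_j\Delta^{1/2}w_T\to\mathcal R_jh$ in $L^2$, and $w_T\to\Delta^{1/2}g$ in $L^2$ when $h=\Delta g$.

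Next, let $\mathcal L=X_0^2-2X_0+X_1^2+X_2^2$ be the Laplace--Beltrami operator, which acts on radial functions as $\partial_r^2+2\coth r\,\partial_r$. Then
$$
\Delta(a^{-1}w)=-a^{-1}(\mathcal L+1)w\qquad\text{and}\qquad(\mathcal L+1)\frac{\varphi(r)}{\sinh r}=\frac{\varphi''(r)}{\sinh r}\,.
$$
With $\varphi(r)=1/r$, this shows that in either variable
\begin{equation}\label{DeltaU}
\Delta U=-2\,r^{-2}\,U,\qquad x\ne y.
\end{equation}

Finally, we cut $U$ into dyadic pieces. Fix a smooth function $\chi$ which equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. For $s>0$, the kernel
$$
V_s(x,y)=\big(\chi(r/s)-\chi(2r/s)\big)\,U(x,y)
$$
is smooth, symmetric and supported where $s/8\le r\le s/2$. From now on, $X_j$ acts in the variable $x$, and $Y_k$ is the field $X_k$ acting in the variable $y$. Define
$$
M(x,y)=U(x,y)\Big(\frac aD+\frac1r\Big)\Big(\frac bD+\frac1r\Big).
$$

\begin{lemma}\label{l:kernel}
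For $s>0$ and $j,k\in\{0,1,2\}$, one has
\begin{equation}\label{size}
\int_G|X_jV_s(x,y)|\dir(y)\lesssim1
\end{equation}
and
\begin{equation}\label{smooth}
|X_jY_kV_s|\lesssim M,\qquad\qquad\int_{s/16\le r\le s}M(x,y)\dir(x)\lesssim\frac1s\,.
\end{equation}
\end{lemma}

\begin{proof}
Direct differentiation gives
$$
|X_jD^2|\le2aD,\qquad|Y_kD^2|\le2bD,\qquad|X_jY_kD^2|\le2ab.
$$
Since the frame is orthonormal, $|X_jr|\le1$ and $|Y_kr|\le1$. Applying $X_jY_k$ to the equality $\log\cosh r=\log D^2-\log(2ab)$, we get
$$
\Big|\tanh r\;X_jY_kr+\frac{X_jr\;Y_kr}{\cosh^2r}\Big|=|X_jY_k\log D^2|\le\frac{6ab}{D^2}=\frac3{\cosh r}\,,
$$
and so $|X_jY_kr|\le4/\sinh r\le4/r$. By \eqref{U}, we can write $V_s=D^{-2}v(r)$, where $|v^{(m)}(r)|\lesssim r^{-m-1}\coth r$ for $m=0,1,2$, uniformly in $s$. Leibniz' rule now yields
$$
|Y_kV_s|\lesssim U\,\Big(\frac bD+\frac1r\Big)\qquad\text{and}\qquad|X_jY_kV_s|\lesssim M.
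$$
Further, $a/D\le\nep^{(u-r)/2}$ and $b/D\le\nep^{-(u+r)/2}$, so that
$$
\int_{-r}^r\Big(\frac bD+\frac1r\Big)\di u\le4,\qquad
\int_{-r}^r\Big(\frac aD+\frac1r\Big)\Big(\frac bD+\frac1r\Big)\di u\le2r\nep^{-r}+\frac6r\lesssim\frac1r\,.
$$
Inserting this in \eqref{int}, we obtain the integral estimate in \eqref{smooth} and the bound $\int|Y_kV_s(x,y)|\dir(x)\lesssim1$. The latter is \eqref{size}, because $V_s$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{t:strict}}\label{s:strict}

The inclusion $H^1\subset H^1_{\rm Riesz}$ will be recovered at the end of Section \ref{s:bdd}. To see that it is strict, take $0\le g\in C_c^\infty(G)$ with support in $B(e,1)$ and integral $1$. We show that $f=\Delta^{1/2}g$ belongs to $H^1_{\rm Riesz}$ but not to $H^1$.

\medskip

\noindent\textbf{Step 1.} Clearly $f\in L^2$ and $\mathcal R_if=X_ig\in L^1$ for $i=0,1,2$. Let $E=G\setminus B(e,2)$. For $x\in E$, we use \eqref{pot}, integrate by parts and apply \eqref{DeltaU}, getting
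\begin{equation}\label{f}
f(x)=-2\int_Gr^{-2}\,U(x,y)\,g(y)\dir(y)\le0.
\end{equation}
Here $r\ge1$, and \eqref{int} gives $\int_E|f|\dir\lesssim\int_1^\infty r^{-2}\di r<\infty$. Thus $f\in L^1$, and $f\in H^1_{\rm Riesz}$.

\medskip

\noindent\textbf{Step 2.} Let $\varphi_N(x)=\min(\log^+|x|,N)$. Since $\log|x|$ is in $BMO(\RR^2)$, see \cite[Chapter IV]{St}, its truncations $\varphi_N$ have uniformly bounded norms in that space. If $A$ is a $(1,\infty)$-atom associated with $Q\times I$, and $c$ is the mean of $\varphi_N$ over $Q$, then
$$
\Big|\int A\,\varphi_N\dir\Big|\le\frac1{|Q|}\int_Q|\varphi_N-c|\di x_1\di x_2\lesssim1.
$$
As $\varphi_N$ is bounded, it follows that $\sup_N|\int h\,\varphi_N\dir|\lesssim\|h\|_{H^1}$ for all $h\in H^1$.

On the other hand, \eqref{horiz} shows that there is a constant $r_0$ such that the conditions $y\in B(e,1)$, $r\ge r_0$ and $0\le u\le r/2$ imply $x\in E$ and $\log|x|\ge r/3$. By \eqref{f} and \eqref{int},
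$$
\int_E|f(x)|\log^+|x|\dir(x)\gtrsim\int_{r_0}^\infty\int_0^{r/2}\frac r{r^2}\di u\,\frac{\mathrm dr}r=\infty.
$$
Since $f\le0$ in $E$ and the $\varphi_N$ are uniformly bounded in $B(e,2)$, monotone convergence gives $\int f\,\varphi_N\dir\to-\infty$. Hence $f\notin H^1$. \qed

\section{Proof of Theorem \ref{t:bdd}}\label{s:bdd}

Let $i\in\{1,2\}$. We begin with some geometry. By \eqref{metric}, the inequality $d(x,y)\le t$ means that $|x-y|^2+(a-b\cosh t)^2\le b^2\sinh^2t$. It therefore implies $|x-y|\le b\sinh t$ and $|u|\le t$. Consider a \CZ set centered at $e$ and its double,
$$
P=[-L/2,L/2]^2\times[\nep^{-t},\nep^t],\qquad P^*=[-L,L]^2\times[\nep^{-2t},\nep^{2t}].
$$
The lower bounds for $L$ give $\nep^t\sinh t\le L/2$. In $P^*$ one has $\cosh d(x,e)\le\cosh2t+\nep^{2t}L^2$, and so $d(x,e)\lesssim t$ by the upper bounds for $L$. Consequently, with an absolute constant $C_0$,
\begin{equation}\label{geom}
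B(e,t)\subset P,\qquad\{x:d(x,P)\le t\}\subset P^*\subset B(e,C_0t),\qquad\rho(P^*)=8\rho(P).
\end{equation}
The first inclusion shows, after translation, that any ball $B$ of radius less than $1$ lies in a \CZ set of comparable measure. For such $B$ we thus have
\begin{equation}\label{ball}
\|h\|_{H^1}\lesssim\rho(B)^{1/2}\|h\|_2\qquad\text{if $h$ is supported in $B$ and }\int h\dir=0.
\end{equation}

Choose a maximal $(1/200)$-separated set of points $z_\nu$ in $G$. The balls $B_\nu=B(z_\nu,1/100)$ have bounded overlap, and the standard construction gives a smooth partition of unity $\sum_\nu\eta_\nu=1$, with $\eta_\nu$ supported in $B_\nu$, $0\le\eta_\nu\le1$ and $|\nabla\eta_\nu|\lesssim1$. The following lemma is the key to the proof.

\begin{lemma}\label{l:comm}
If $F\in L^2$ has compact support and $\nabla F\in L^2$, then for $i=1,2$
$$
\|X_iF\|_{H^1}\lesssim\sum_\nu\rho(B_\nu)^{1/2}\,\|\nabla F\|_{L^2(B_\nu)}.
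$$
\end{lemma}

\begin{proof}
Set
$$
h_\nu=(\eta_\nu+X_0\eta_\nu)\,X_iF-(X_i\eta_\nu)\,X_0F.
$$
Only finitely many $h_\nu$ are nonzero, and $\sum_\nu h_\nu=X_iF$ because $\sum_\nu\nabla\eta_\nu=0$. Each $h_\nu$ is supported in $B_\nu$ and satisfies $|h_\nu|\lesssim|\nabla F|$. Integrating by parts and using \eqref{comm}, we find that
$$
\int h_\nu\dir=-\int F\,\big(X_i\eta_\nu+X_iX_0\eta_\nu-X_0X_i\eta_\nu\big)\dir=0.
$$
Now apply \eqref{ball} to each $h_\nu$.
\end{proof}

We claim that every $(1,\infty)$-atom $A$ satisfies
\begin{equation}\label{claim}
\|\mathcal R_iA\|_{H^1}\lesssim1.
\end{equation}
By left invariance, we may assume that $A$ is associated with the set $P$ in \eqref{geom}. Rather than $\mathcal R_iA$, we decompose the potential $\mathcal UA$. Let
$$
F_0(x)=\int\chi(r/t)\,U(x,y)A(y)\dir(y),\qquad
F_n(x)=\int V_{2^nt}(x,y)A(y)\dir(y),\quad n\ge1.
$$
Then $\mathcal UA=\sum_{n\ge0}F_n$, and the sum is locally finite. By \eqref{pot},
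\begin{equation}\label{dec}
\mathcal R_jA=\sum_{n\ge0}X_jF_n,\qquad j=0,1,2.
\end{equation}

\medskip

\noindent\textbf{Step 1.} We show that for all $s>0$, $y\in G$ and $k\in\{0,1,2\}$
\begin{equation}\label{horm}
\|X_iY_kV_s(\cdot,y)\|_{H^1}\lesssim1/s.
\end{equation}
Write $F=Y_kV_s(\cdot,y)$. This is a smooth function supported where $s/8\le r\le s/2$, and $|\nabla F|\lesssim M(\cdot,y)$ by \eqref{smooth}.

If $s<1/2$, then $X_iF$ is supported in $B(y,s)$ and has integral $0$. On its support $M\lesssim b^{-2}s^{-4}$. Since $\rho(B(y,s))\sim b^2s^3$, \eqref{ball} gives \eqref{horm}.

If $s\ge1/2$, any ball $B_\nu$ meeting the support of $F$ lies in the set where $s/16\le r\le s$. In such a ball $r$, $\sinh r$, $a$ and $D$ vary only by bounded factors, and hence so does $M(\cdot,y)$. Summing over these balls, we get from Lemma \ref{l:comm} and \eqref{smooth}
$$
\|X_iF\|_{H^1}\lesssim\sum_\nu\int_{B_\nu}M(x,y)\dir(x)\lesssim\int_{s/16\le r\le s}M(x,y)\dir(x)\lesssim\frac1s\,.
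$$

\medskip

\noindent\textbf{Step 2.} Let $n\ge1$ and $s=2^nt$. Since $A$ has integral $0$,
$$
X_iF_n=\int_P\big[X_iV_s(\cdot,y)-X_iV_s(\cdot,e)\big]A(y)\dir(y).
$$
If $\gamma$ is the unit speed geodesic from $e$ to $y\in P$, the bracket equals
$$
\int_0^{d(e,y)}\sum_{k=0}^2c_k(\tau)\,X_iY_kV_s(\cdot,\gamma(\tau))\di\tau,
$$
where $|c_k|\le1$ and $d(e,y)\le C_0t$. Both integrals converge in $H^1$. Indeed, their integrands are functions with integral $0$ supported in one compact set, hence in one \CZ set, and for such functions uniform convergence implies convergence in $H^1$. Minkowski's inequality and \eqref{horm} therefore give
\begin{equation}\label{far}
\|X_iF_n\|_{H^1}\lesssim\|A\|_1\,t/s\le2^{-n}.
\end{equation}

\medskip

\noindent\textbf{Step 3.} The function $F_0$ is bounded and supported in $\{x:d(x,P)\le t/2\}\subset P^*$. For $x\in P^*$ and $y\in P$ one has $r\le2C_0t$, so only a bounded number of the $\nabla F_n$ are nonzero in $P^*$. For $n\ge1$, \eqref{size} shows that $\|\nabla F_n\|_\infty\lesssim\|A\|_\infty\le\rho(P)^{-1}$. From \eqref{dec} and the $L^2$ boundedness of the Riesz transforms, we conclude that
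\begin{equation}\label{L2}
\|\nabla F_0\|_2\lesssim\|A\|_2+\rho(P)^{-1}\rho(P^*)^{1/2}\lesssim\rho(P^*)^{-1/2}.
\end{equation}

If $t<1/2$, then $P^*$ is a \CZ set, and $X_iF_0$ is a bounded multiple of a $(1,2)$-atom. If $t\ge1/2$, the balls $B_\nu$ meeting the support of $F_0$ are contained in $P^*$. Lemma \ref{l:comm}, the Cauchy--Schwarz inequality and the bounded overlap then give $\|X_iF_0\|_{H^1}\lesssim\rho(P^*)^{1/2}\|\nabla F_0\|_2$. In both cases $\|X_iF_0\|_{H^1}\lesssim1$. Together with \eqref{dec} and \eqref{far}, this proves \eqref{claim}.

\medskip

Finally, let $f=\sum_n\lambda_nA_n\in H^1$. The series converges in $L^1$, so by the weak type $(1,1)$ estimate $\sum_n\lambda_n\mathcal R_iA_n$ converges to $\mathcal R_if$ in measure. By \eqref{claim} it also converges absolutely in $H^1$, and $\|\mathcal R_if\|_{H^1}\lesssim\sum_n|\lambda_n|$. Theorem \ref{t:bdd} follows. \qed

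\medskip

For $i=0$, the same argument applies with the $L^1$ norm in place of the $H^1$ norm. Step 1 is then contained in \eqref{smooth}, and Step 3 follows from \eqref{L2} and the Cauchy--Schwarz inequality. Thus $\mathcal R_0$ is bounded from $H^1$ to $L^1$, which together with Theorem \ref{t:bdd} gives the inclusion in Theorem \ref{t:strict}.

\begin{thebibliography}{MaVa}

\bibitem[BL]{BL} M.~Bernardelli, J.~Liu, \emph{Calder\'on--Zygmund theory and endpoint results for Riesz transforms on Damek--Ricci spaces}, arXiv:2611.36081.

\bibitem[HS]{HS} W.~Hebisch, T.~Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. 245 (2003), 37--61.

\bibitem[L]{L} J.~Liu, \emph{Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees}, arXiv:2611.24683.

\bibitem[MaVa]{MaVa} A.~Martini, M.~Vallarino, \emph{Riesz transforms on solvable extensions of stratified groups}, Studia Math. 259 (2021), 175--200.

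\bibitem[S]{S} F.~Santagati, \emph{Hardy spaces on homogeneous trees with flow measures}, J. Math. Anal. Appl. 510 (2022), Paper No. 126015.

\bibitem[SV1]{SV1} P.~Sj\"ogren, M.~Vallarino, \emph{Boundedness from $H^1$ to $L^1$ of Riesz transforms on a Lie group of exponential growth}, Ann. Inst. Fourier 58 (2008), 1117--1151.

\bibitem[SV2]{SV2} P.~Sj\"ogren, M.~Vallarino, \emph{Heat maximal function on a Lie group of exponential growth}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 491--507.

\bibitem[SV3]{SV3} P.~Sj\"ogren, M.~Vallarino, \emph{Hardy spaces and Riesz transforms on a Lie group of exponential growth}, Proc. Edinb. Math. Soc. 68 (2025), 731--762; arXiv:2406.08032.

\bibitem[St]{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press (1993).

\bibitem[V]{V} M.~Vallarino, \emph{Spaces $H^1$ and $BMO$ on $ax+b$-groups}, Collect. Math. 60 (2009), 277--295.

\end{thebibliography}

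\end{document}
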